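# Eigenvalues for two-interval codings of circle rotations: at most four orbits, and four can occur

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study discrete Schrödinger operators whose potential codes an irrational rotation by an interval and its complement. For every rotation number, interval and coupling constant, we prove that there is no eigenvalue unless the potential is a shift of one of four reflection-symmetric sequences. The proof uses a Gordon-type condition that allows reflections and boundedly many defects. The bound is sharp: for rotation by $1/\sqrt2$, a half circle, and coupling at least $20$, all four sequences have eigenvalues. We also give examples with an eigenvalue at every nonzero coupling. This answers two questions of Hetzel and Pavlov.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and let $\|\cdot\|$ be the distance to the nearest integer. Fix an irrational $\alpha$ and $0<\beta<1/2$. We regard $\mathbb Z\alpha$ as a subgroup of $\mathbb T$. For $x\in\mathbb T$ put
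$$\omega_x^+(n)=\mathbf 1_{[-\beta,\beta)}(x+n\alpha),\qquad \omega_x^-(n)=\mathbf 1_{(-\beta,\beta]}(x+n\alpha).$$
We write $\omega_x$ when the two agree. These sequences form the minimal, uniquely ergodic subshift $\Omega(\alpha,\beta)$ that codes the rotation by a half-open interval $I$ of length $2\beta$. For $\omega\in\{0,1\}^{\mathbb Z}$ and real $\lambda\ne0$, define on $\ell^2(\mathbb Z)$
$$(H_{\lambda,\omega}u)(n)=u(n+1)+u(n-1)+\lambda\omega(n)u(n).$$

### Previous results

For $\omega\in\Omega(\alpha,\beta)$ there is no absolutely continuous spectrum, by Kotani [Ko] and Last–Simon [LS]. Eigenvalues have been excluded in the following cases.

* For all $\omega$, when $2\beta\in\mathbb Z\alpha$. This is due to Damanik–Killip–Lenz [DKL] in the Sturmian case and to Damanik–Lenz [DL] in general.
* For a residual set of $\omega$, by Hof–Knill–Simon [HKS].
* For almost every $\omega$, when the continued fraction digits $a_k$ of $\alpha$ satisfy $\limsup a_k\ge4$. This is due to Kaminaga [Ka], improving on Delyon–Petritis [DP].

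The best almost-sure result is that of Hetzel and Pavlov [HP, Theorem 1.1]. They show that almost every $\omega$ has a shift with three-block Gordon structure, and hence no eigenvalue, except for an explicit countable family of pairs $(\alpha,|I|)$ in which $a_k$ is eventually $2$. In that family no sequence has the three-block structure. For almost every $\alpha$ they also bound the Hausdorff dimension of the exceptional set of phases by about $0.9999$.

They ask whether eigenvalues are almost surely absent in the remaining family (Question 1.4), and whether they are always absent for every $\omega$ (Question 1.5).

### New results

A *copy of $\omega$ centred at $t$* is either of the sequences $n\mapsto\omega(n-t)$ and $n\mapsto\omega(t-n)$.

**Definition.** A sequence $\omega$ has *defect Gordon structure* if there is $k_0$ with the following property. For every $L\geq 1$ there are an integer $0\le k\le k_0$, an integer interval $[s,s']$, and $k+3$ copies of $\omega$ such that:

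1. their centres lie in $[s,s']$ and are pairwise at distance at least $L$;
2. there are at most $k$ sites $n$ with $s<n<s'$ at which the copies do not all agree.

The case $k=0$, with translates centred at $-q,0,q$, is Gordon's original repetition condition [G]. Defect Gordon structure excludes eigenvalues (Lemma 1). The next theorem is the counterpart of [HP, Theorem 1.1]. It covers their exceptional family, and it replaces "almost every $\omega$" by "all but four orbits".

**Theorem A.** *Suppose $2\beta\notin\mathbb Z\alpha$ and $2x\notin\mathbb Z\alpha$. Then each of $\omega_x^+$ and $\omega_x^-$ has a shift with defect Gordon structure.*

**Theorem B.** *Let $\alpha$ be irrational, $0<\beta<1/2$, $\lambda\neq0$ and $\omega\in\Omega(\alpha,\beta)$. If $H_{\lambda,\omega}$ has an eigenvalue, then $2\beta\notin\mathbb Z\alpha$ and $\omega$ is a shift of one of*
$$\omega_0,\qquad \omega_{1/2},\qquad \omega_{\alpha/2},\qquad \omega_{(1+\alpha)/2}.\tag{1}$$
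*Moreover, if $\alpha$ has unbounded continued fraction digits, then for Lebesgue almost every $\beta$ there is no eigenvalue for any $\lambda\ne 0$ and any $\omega\in\Omega(\alpha,\beta)$.*

Thus Question 1.4 has a positive answer. For all parameters, the spectrum is purely singular continuous outside a countable set of $\omega$. The exceptions in Theorems A and B cannot be removed.

**Theorem C.**

*(a) Let $\alpha=1/\sqrt2$, $\beta=1/4$ and $|\lambda|\ge20$. For $\omega\in\Omega(\alpha,\beta)$, the operator $H_{\lambda,\omega}$ has an eigenvalue if and only if $\omega$ is a shift of one of the four sequences (1).*

*(b) Let $\lambda\ne0$. For every sufficiently large integer $q$, with $\alpha=(q+1/\sqrt2)^{-1}$ and $\beta=\alpha/4$, the operator $H_{\lambda,\omega_{\alpha/2}}$ has an eigenvalue.*

So the answer to Question 1.5 is positive for almost all $(\alpha,\beta)$ but negative in general, at every coupling. The subshift in (a) is the Rote example in [HP, Section 5]. Damanik and Lenz [DL] remarked that circle map potentials seem always to give purely singular continuous spectrum, and I know of no earlier counterexample. We do not determine all parameters for which the sequences (1) have eigenvalues.

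The use of reflections to exclude eigenvalues goes back to Jitomirskaya–Simon [JS] and [HKS]. Liu [L] combines reflections and repetitions by a different method, for smooth potentials. The word recursion in Section 4 is of the kind used for three-interval exchanges by Ferenczi–Holton–Zamboni [FHZ].

## 2. A Gordon lemma with defects

A *solution* is any sequence satisfying the difference equation $H_{\lambda,\omega}u=Eu$.

**Lemma 1.** *If $\omega$ has defect Gordon structure, then no nonzero solution tends to $0$ at both $+\infty$ and $-\infty$.*

*Proof.* Suppose $u$ is such a solution. Put $\mu=|u(0)|$ if $u(0)\neq0$. Otherwise the equation gives $|u(1)|=|u(-1)|>0$, and we let $\mu$ be this number. Choose $L$ so that $|u(n)|<\mu/(k_0+2)$ for $|n|\ge L-1$.

Take $k+3$ copies $\omega(\pm(n-t_i))$ as in the definition. Let $u_i(n)=u(\pm(n-t_i))$, with the same signs, restricted to $[s,s']$. Each $u_i$ solves the equation whose potential is the $i$th copy.

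At every interior site where the copies agree, all the $u_i$ satisfy the same linear equation. This gives at least $s'-s-1-k$ equations in $s'-s+1$ unknowns. They are independent, since the equation at $n$ has last unknown $u(n+1)$. Hence the $u_i$ lie in a space of dimension at most $k+2$.

On the other hand, there are sites $n_i\in[s,s']$ with $|n_i-t_i|\le1$ and $|u_i(n_i)|=\mu$. For $j\ne i$ we have $|u_j(n_i)|<\mu/(k_0+2)$. So the matrix $(u_j(n_i))$ is strictly diagonally dominant, and the $k+3$ functions are linearly independent. This is a contradiction. ∎

The classical situation is the following.

**Lemma 2.** *Suppose that $\min(\|q(x-\beta)\|,\|q(x+\beta)\|)>4q\|q\alpha\|$ for infinitely many $q\ge1$. Then $\omega_x^\pm$ has defect Gordon structure.*

*Proof.* Write $q\alpha\equiv\eta$ with $|\eta|=\|q\alpha\|$, and let $J=\{x-\theta\eta:0\le\theta\le2\}$. If $\pm\beta\in J+n\alpha$ for some $0\le n\le2q$, then multiplying by $q$ gives $\|q(x\mp\beta)\|\le 2q|\eta|+n|\eta|\le4q|\eta|$, which is excluded. So the codings of $x$, $x-\eta$ and $x-2\eta$ agree on $[0,2q]$. They are copies centred at $0$, $q$ and $2q$. ∎

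## 3. Proofs of Theorems A and B

In §§3.1–3.4 we assume the hypotheses of Theorem A and also $x\notin\pm\beta+\mathbb Z\alpha$. Then the four points of
$$Z=\{x,-x,\beta,-\beta\}$$
lie on four different orbits. The remaining case is treated in §3.5.

### 3.1. Reduction to counting

A *visit* to an arc $J\subset\mathbb T$ is a pair $(z,t)\in Z\times\mathbb Z$ with $z-t\alpha\in J$. Its *time* is $t$ and its *position* is $z-t\alpha$. Its *sign* is $\operatorname{sgn}z=+1$ for $z=\pm x$, and $\operatorname{sgn}z=-1$ for $z=\pm\beta$.

Distinct visits have distinct positions. Visits with times less than $L$ apart have only finitely many possible differences of position. Hence:

**(S)** *For every $L\ge1$, distinct visits to any sufficiently short arc have times at least $L$ apart.*

All arcs below are short enough that distinct visits have distinct times.

For a positive visit $(\pm x,t)$, the coding of its position is $n\mapsto\omega_x(\pm(n-t))$. This is a copy of $\omega_x$ centred at $t$. If $n$ is not the time of a negative visit, then $\pm\beta\notin J+n\alpha$, so the codings of all points of $J$ agree at $n$. By (S), it therefore suffices to prove:

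**(E)** *There are a constant $k_0$ and arbitrarily short arcs, each with a time interval that contains at most $k_0$ visits, whose signs sum to at least $3$.*

### 3.2. An averaging lemma

Call a width $w$ *generic* if $w\notin z-x+\mathbb Z\alpha$ for every $z\in Z$. Call a pair $(w,N)$ *non-alternating* if, for every $\theta$, the visits to $[\theta,\theta+w)$ with times in $[0,N)$ include two consecutive visits of the same sign.

**Lemma 3.** *If $w$ is generic and $(w,N)$ is non-alternating, then for some arc $[\theta,\theta+w)$ and some time interval in $[0,2N]$ the signs of the visits sum to at least $3$.*

*Proof.* Let $\varphi(\theta)=\sum_{z\in Z}\operatorname{sgn}(z)\mathbf 1_{[\theta,\theta+w)}(z)$. Then $\int_{\mathbb T}\varphi=0$. The value $\varphi(\theta+t\alpha)$ is the sign of the visit to $[\theta,\theta+w)$ at time $t$, or $0$ if there is none. Put
$$S_n(\theta)=\sum_{t=0}^{n-1}\varphi(\theta+t\alpha),\qquad M=\max_{0\le n\le N}S_n,\qquad m=\min_{0\le n\le N}S_n.$$
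Since $(w,N)$ is non-alternating, $M-m\ge2$ everywhere. Define
$$\Gamma(\theta)=\bigl(S_N(\theta)-m(\theta)\bigr)+\varphi(\theta+N\alpha)+M(\theta+(N+1)\alpha).$$
For each $\theta$ we have $\Gamma(\theta)=\sum_{t=s}^{s'}\varphi(\theta+t\alpha)$ for some $0\le s\le N\le s'\le2N$. Also
$$\int\Gamma=\int(M-m)\ge2.$$

The discontinuities of $\varphi$ are among the points $z$ and $z-w$, $z\in Z$. Since $w$ is generic, $\varphi$ jumps at $x$ and is continuous at $x+j\alpha$ for every $j\ne0$. The first and third terms of $\Gamma$ depend only on the values $\varphi(\theta+t\alpha)$ with $t\ne N$. So they are constant near $\theta=x-N\alpha$, where the middle term jumps.

Thus $\Gamma$ is an integer-valued step function of mean at least $2$ that is not almost everywhere constant. It must take a value at least $3$. ∎

We now use the symmetry $Z=-Z$ to find non-alternating pairs.

### 3.3. Badly approximable $\alpha$

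Suppose $\inf_{q\geq1} q\|q\alpha\|>0$. Constants in this subsection depend only on $\alpha$. We use the standard fact that the gaps between $n$ consecutive points of an orbit all lie between $c/n$ and $C/n$.

Let $\rho$ be small. Choose an integer $T=O(1/\rho)$ so that $[-\rho,\rho]$ has a visit with $|t|\le T$. The arc $[-2\rho,2\rho]$ has $O(1)$ such visits. Hence there are $\rho\le\rho_1<\rho_2\le2\rho$, with $\delta:=\rho_2-\rho_1\ge c'\rho$, such that
$$\|z-t\alpha\|\notin(\rho_1,\rho_2)\qquad(z\in Z,\ |t|\le T).$$

For $y,y'\in(\rho_1,\rho_2)$, the visits to $[-y,y')$ with $|t|\le T$ are exactly those to $[-\rho_1,\rho_1]$. This set is nonempty and invariant under the sign-preserving map $(z,t)\mapsto(-z,-t)$. It has no visit at time $0$, since $(z,0)$ and $(-z,0)$ would be distinct visits with the same time. So its two visits with smallest $|t|$ are consecutive and have the same sign.

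Choose a generic $w$ with $|w-\rho_1-\rho_2|<\delta/2$. Then $w\le4\rho$. The numbers $y$ with $y,\,w-y\in(\rho_1,\rho_2)$ form an interval of length at least $\delta/2$. So for every $\theta$ there is an integer $n\in[T,T+O(1/\rho)]$ with $\theta+n\alpha=-y$ for such a $y$.

Visits to $[\theta,\theta+w)$ at time $n+t$ correspond to visits to $[-y,w-y)$ at time $t$. Hence $(w,N)$ is non-alternating for some $N=O(1/\rho)$. An arc of length $w$ has $O(1)$ visits during $[0,2N]$, so Lemma 3 gives (E).

### 3.4. All other $\alpha$

Now there is a sequence of reduced fractions $p/q$ with $q\to\infty$ and $q|\eta|\to0$, where $\eta=q\alpha-p$. If Lemma 2 applies, we are done. Otherwise, pass to a subsequence and exchange the names of $x$ and $-x$ if necessary; this does not affect (E). Using real representatives, we then have
$$|q(x-\beta)-\ell|\le4q|\eta|\quad\text{for some integer }\ell=\ell(q).\tag{2}$$

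Take $w=1/q$ and $N=30q$. A coset of $\mathbb Z\alpha$ contains at most one rational point, so $w$ is generic for large $q$. We claim that $(w,N)$ is non-alternating for large $q$.

Fix $\theta$ and set $y_z(t)=q(z-\theta)-t\eta$. Then $(z,t)$ is a visit to $[\theta,\theta+1/q)$ exactly when
$$\lfloor y_z(t)\rfloor\equiv tp\pmod q.\tag{3}$$
Discard the times $t\in[0,N)$ at which $y_\beta(t)$ or $y_{-x}(t)$ is within $5q|\eta|$ of an integer. Once $40q|\eta|<1$, this removes at most two intervals, each of at most $10q+1$ integers. What remains contains an interval $\mathcal T$ of at least $3q$ integers.

On $\mathcal T$, both $\lfloor y_\beta\rfloor$ and $\lfloor y_{-x}\rfloor$ are constant. Since $y_x-y_\beta=y_{-\beta}-y_{-x}=q(x-\beta)$, inequality (2) gives
$$\lfloor y_x\rfloor=\lfloor y_\beta\rfloor+\ell,\qquad \lfloor y_{-\beta}\rfloor=\lfloor y_{-x}\rfloor+\ell\qquad\text{on }\mathcal T.$$
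By (3), the visits of $z$ during $\mathcal T$ occur exactly at the times in one residue class $r_z$ modulo $q$, and
$$r_x+r_{-x}\equiv r_\beta+r_{-\beta}\pmod q.$$
The four classes are distinct, because distinct visits have distinct times.

Let $R\subset\mathbb Z$ be their union. The reflection $t\mapsto r_x+r_{-x}-t$ exchanges the classes of $z$ and $-z$. So it preserves $R$ and the signs, and it fixes no point of $R$. The two points of $R$ nearest its centre are therefore consecutive in $R$, have the same sign, and are at most $q$ apart. A translate of this pair by a multiple of $q$ lies in $\mathcal T$. This proves the claim.

For $0<j<q$ we have $\|j\alpha\|\ge1/q-|\eta|\ge1/(2q)$. So an arc of length $1/q$ has a bounded number of visits during $[0,60q]$. Lemma 3 again gives (E).

### 3.5. Orbits of the endpoints

Suppose $x\in\pm\beta+\mathbb Z\alpha$, and let $\omega$ be $\omega_x^+$ or $\omega_x^-$. After a shift, $x\in\{\beta,-\beta\}$. Define visits using $Z=\{\beta,-\beta\}$. Property (S) still holds, because $2\beta\notin\mathbb Z\alpha$.

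We have $\omega_x^\pm(-n)=\omega_{-x}^\mp(n)$. So each $z\in Z$ has a *preferred side*, right or left, with this property: for every $t$, the limit of the codings of $\theta$ as $\theta\to z-t\alpha$ from that side is a copy of $\omega$ centred at $t$.

Fix a short arc $J$. Call two visits to $J$, at times $t<t'$, *linked* if the open subarc of $J$ between their positions has no visit during $[t,t']$. Two consecutive visits to $J$ are linked. The first later visit to the open arc between them is linked to both. Two of these three visits have the same $z$. So there is a linked pair $(z,t),(z,t')$.

Let $J'$ be the open arc between their positions. Let $s<t$ be the time of the last visit to $J'$ before $t$, and $s'>t'$ the time of the first visit after $t'$. For $s<n<s'$, the codings of all points of $J'$ agree at $n$.

The visits at times $s$ and $s'$ give two copies of $\omega$ that are limits of codings of points of $J'$. At one of the two endpoints of $J'$, the preferred side of $z$ points into $J'$. This gives a third such copy, centred at $t$ or $t'$. The three copies agree on $(s,s')$. By (S), their centres are arbitrarily far apart when $J$ is short. So $\omega$ has defect Gordon structure with $k=0$, and Theorem A is proved. ∎

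### 3.6. Proof of Theorem B

Suppose first that $2\beta=j\alpha$ in $\mathbb T$. The number $P(n)$ of words of length $n$ in $\Omega(\alpha,\beta)$ is at most $n+|j|$. It is strictly increasing by aperiodicity, so $P(n)-n$ is eventually constant. Recurrent sequences with this property are called quasi-Sturmian. By [DL, Theorem 1], every element of the hull of a quasi-Sturmian sequence gives purely singular continuous spectrum, provided distinct letters have distinct potential values. So there are no eigenvalues.

If $2\beta\notin\mathbb Z\alpha$, then Theorem A and Lemma 1 leave only the phases with $2x\in\mathbb Z\alpha$. These form the orbits of $0$, $1/2$, $\alpha/2$ and $(1+\alpha)/2$, and they avoid $\pm\beta$. This proves the first assertion.

For the second, choose $q_j\to\infty$ with $q_j\|q_j\alpha\|\to0$. For almost every $\beta$ the sequence $2q_j\beta$ is equidistributed, by Weyl's theorem. Hence $\|2q\beta\|>9q\|q\alpha\|$ for infinitely many $q$. Each of the four phases satisfies $\|2qx\|\le\|q\alpha\|$, so for these $q$
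$$2\|q(x\pm\beta)\|\ge\|2q\beta\|-\|q\alpha\|>8q\|q\alpha\|.$$
Lemmas 2 and 1 now exclude eigenvalues for the sequences (1) as well. ∎

## 4. A recursion that produces eigenvalues

Notation in Sections 4 and 5 is independent of Section 3.

For a binary word $w=w_1\cdots w_m$, let $[w]$ be the determinant of the tridiagonal matrix with diagonal entries $E-\lambda w_i$ and off-diagonal entries $-1$. Put $[\varnothing]=1$. Reversing a word does not change $[w]$.

We use two classical identities. The first is Euler's continuant identity: for words $v_1,v_2,v_3$ and letters $i,j$,
$$[v_1\,i\,v_2\,j\,v_3]\,[v_2]=[v_1\,i\,v_2]\,[v_2\,j\,v_3]-[v_1][v_3].\tag{4}$$
For the second, let $u$ solve the equation on an occurrence of $v_1\,i\,v_2$. Let $u_*$ be its value at the displayed letter, and $u_-,u_+$ its values just left and just right of the occurrence. Cramer's rule gives
$$[v_1\,i\,v_2]\,u_*=[v_2]\,u_-+[v_1]\,u_+.\tag{5}$$

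### 4.1. Frames

Write $\bar\varepsilon=1-\varepsilon$. A *frame* consists of palindromes $a,b,c,d$, a word $g$ and a letter $\varepsilon$ such that
$$a=b\,\varepsilon\,g,\qquad c=g\,\bar\varepsilon\,d.$$
Put $e=b\varepsilon c=a\bar\varepsilon d$. The *successor* of the frame is given by
$$b'=c\,\varepsilon\,b\,\varepsilon\,c,\quad d'=a\,\bar\varepsilon\,d\,\bar\varepsilon\,a,\quad a'=b'\,\bar\varepsilon\,a\,\bar\varepsilon\,b',\quad c'=d'\,\varepsilon\,c\,\varepsilon\,d',\tag{6}$$
with $g'=a\bar\varepsilon b'$ and $\varepsilon'=\bar\varepsilon$. Reversing $e$ gives $c\varepsilon b=d\bar\varepsilon a$, so also $g'=d'\varepsilon c$. Hence the successor is a frame.

Iterating gives frames indexed by $j\ge0$, and $a_j$ is the central part of $a_{j+1}$. So the words $a_j$ define a reflection-symmetric two-sided sequence, unique up to a shift. We call it the *limit* of the frame.

Let $A,B,C,D,F,G$ denote $[a],[b],[c],[d],[e],[g]$. Identity (4) gives
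$$\begin{aligned}
FG&=AC-BD, & B'B&=F^2-C^2, & D'D&=F^2-A^2,\\
G'F&=B'D'-AC,\quad & A'A&=G'^2-B'^2,\quad & C'C&=G'^2-D'^2.
\end{aligned}\tag{7}$$
For the fourth identity, write $g'=a\,\bar\varepsilon\,(c\varepsilon b)\,\varepsilon\,c$. Introduce the ratios
$$X=\frac{AC}{BD},\qquad K=\frac CB,\qquad r=\frac GB,\qquad z=\frac DB.$$
A compact interval $\mathcal E$ of real energies is *good* for the frame if $BD\ne0$ on $\mathcal E$ and
$$X(\mathcal E)=[\tfrac32,\tfrac52],\qquad |r-1|\le\tfrac1{10}\ \text{ and }\ |K|\ge10(1+|z|)\ \text{ on }\mathcal E.$$

**Proposition 4.** *If a frame has a good interval $\mathcal E$ and limit $\omega$, then $H_{\lambda,\omega}$ has an eigenvalue in $\mathcal E$.*

### 4.2. Choice of the energy

**Lemma 5.** *A good interval $\mathcal E$ contains an interval $\mathcal E'$ that is good for the successor. Moreover $|z'|\le0.03|z|$ on $\mathcal E$.*

*Proof.* We work on $\mathcal E$. Put $m=\min(1,|z|)$ and
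$$Y=\frac FD=\frac{X-1}{r},\qquad \xi=\frac{F^2}{C^2}=\frac{Y^2z^2}{K^2},\qquad \Delta=Y^2-\frac{X^2}{K^2}.$$
Then
$$0.45\le Y\le1.67,\qquad 0\le\xi\le0.028\,m,\qquad 0.14\le\Delta\le2.8.$$
Since $A/D=X/K$, the identities (7) give $D'/D=\Delta$ and $B'/B=-K^2(1-\xi)$. Hence $B'D'\ne0$, and
$$0<|z'|\le 3|z|/K^2\le0.03\,m.$$

Next, (7) gives
$$r'=\frac{D'}F-\frac{AC}{FB'}=Y-\frac{X^2-X/(1-\xi)}{YK^2}.$$
The last numerator lies between $0$ and $X^2-X=XrY$, and $Xr\le2.75$. So $Y-0.03\le r'\le Y$. In particular $r'\ge0.42$ and $r'^2-z'^2\ge0.17$.

The last two identities in (7) give
$$K'=-K(1-\xi)(r'^2-z'^2),\qquad X'=\frac{(1-r'^2)\,\Phi}{z'^2},\quad\text{where }\Phi=-\frac{KK'\Delta}{X}.\tag{8}$$
Here $\Phi\ge100\cdot0.97\cdot0.17\cdot0.14/2.5>0.9$.

At an energy where $X=3/2$ we have $r'\le0.56$, so $X'>5/2$. At an energy where $X=5/2$ we have $r'>1$, so $X'<0$. Since $X'$ is continuous on $\mathcal E$, there is a compact subinterval $\mathcal E'$ with $X'(\mathcal E')=[\frac32,\frac52]$.

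On $\mathcal E'$, (8) gives $0<1-r'^2\le3z'^2$. As $r'>0$, it follows that $|r'-1|\le1/10$. Finally, using $(1+|z|)m\le2|z|$,
$$|K'|\ge|K|(1-\xi)(1-4z'^2)\ge10(1+|z|)(1-0.04m)\ge10(1+0.92|z|)\ge10(1+|z'|).\qquad∎$$

### 4.3. Proof of Proposition 4

Lemma 5 gives nested compact intervals $\mathcal E_j$, with $\mathcal E_j$ good for the $j$th frame. Fix $E\in\bigcap_j\mathcal E_j$. At this energy all of $A_j,B_j,C_j,D_j$ are nonzero, and $|z_j|\le0.03^j|z_0|$.

For a word $w$ with $[w]\ne0$, let $N(w)$ be the least constant $N\ge1$ such that every solution on an occurrence of $w$ satisfies $|u|\le N\max(|u_-|,|u_+|)$ there. It is finite by (5).

Suppose $w=v\,i\,v'\,i\,v$ with palindromes $v,v'$ and $[v][v']\neq0$. Applying (5) at the two displayed letters gives
$$N(w)\le\max(1,\tau)\max(N(v),N(v')),\qquad \tau=\frac{|[v\,i\,v']|+|[v]|}{|[w]|}.$$
For the four words in (6), the identities (7) give
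$$\tau(b')=\frac1{|K|-Y|z|}\le1,\qquad \tau(d')=\frac1{Y-X/|K|}\le5,\qquad \tau(c')=\frac{r'+|z'|}{|K'|}\le1,$$
and $\tau(a_j)=\kappa_j$ for $j\ge1$, where
$$\kappa_j=\frac{|G_j|+|B_j|}{|A_j|}=\frac{(1+r_j)|K_j|}{X_j|z_j|}\ge7\Bigl(1+\frac1{|z_j|}\Bigr).$$

Let $M_j$ be the largest of $N(a_j),N(b_j),N(c_j),N(d_j)$. We obtain, in order,
$$N(b_{j+1})\le\max(N(b_j),N(c_j)),\qquad N(d_{j+1}),\,N(c_{j+1})\le5M_j,\qquad N(a_{j+1})\le\kappa_{j+1}M_j.$$
Consequently
$$M_{j+1}\le\kappa_{j+1}M_j\quad(j\ge0),\qquad N(b_{j+1})\le5M_{j-1}\quad(j\ge1).\tag{9}$$

Since $\omega$ is symmetric, there is a nonzero solution $u$ that is symmetric about the common centre of the $a_j$. Let $p_j$ be its value at either site adjacent to the central $a_j$. Applying (5) to $a_{j+1}$ gives
$$A_{j+1}p_j=(G_{j+1}+B_{j+1})p_{j+1}.$$
Since $r_{j+1}>0$, this says $|p_j|=\kappa_{j+1}|p_{j+1}|$. By (9), $M_j|p_j|\le M_0|p_0|$ for all $j$.

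Let $j\ge1$. The part of the central $a_{j+1}$ outside the central $a_j$ consists of two sites where $u=p_j$, and two occurrences of $b_{j+1}$ with boundary values $p_j$ and $p_{j+1}$. On this part,
$$|u|\le N(b_{j+1})|p_j|\le\frac{5M_{j-1}|p_{j-1}|}{\kappa_j}\le M_0|p_0|\,|z_j|=O(0.03^j).$$
By (6), one plus the largest length of $a,b,c,d$ grows by a factor of at most $7$ at each step. So this part has $O(7^j)$ sites. Therefore $u\in\ell^1(\mathbb Z)\subset\ell^2(\mathbb Z)$. ∎

## 5. Proof of Theorem C

### 5.1. Frames from a rotation

Let $\gamma=1/\sqrt2$ and $\sigma=\sqrt2-1$. Define integers by $(1+\sqrt2)^k=s_k+h_k\sqrt2$. Then $h_1=1$, $h_2=2$, and
$$h_{k+1}=2h_k+h_{k-1},\qquad s_k=h_k+h_{k-1},\qquad h_k\equiv k\pmod 2.$$
For $k\equiv1,2,3,4\pmod 4$ we have $s_k\equiv1,3,3,1\pmod4$ respectively. From $s_k-h_k\sqrt2=(-\sigma)^k$ we get
$$\frac{h_k\gamma}2=\frac{s_k}4-\frac{(-\sigma)^k}4,\qquad \frac{s_k\gamma}2=\frac{h_k}2+\frac{\sqrt2(-\sigma)^k}4.\tag{10}$$
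The fractions $s_k/h_k$ are the convergents of $\sqrt2$, so $\|m\sqrt2\|\ge\sigma^{k-1}$ for $0<|m|<h_k$.

Let $\chi(\theta)=1$ if $\|\theta\|>1/4$, and $\chi(\theta)=0$ otherwise. Fix an integer $q\ge1$ and $\nu\in\{0,1\}$. For $h\ge1$ and $\theta\in\mathbb R$, put $\theta_i=\theta+(i-h/2)\gamma$ and
$$W_h(\theta)=0^{n_1}\,\chi(\theta_1)\,0^{n_2}\cdots\chi(\theta_{h-1})\,0^{n_h},\qquad n_i=q-1+\nu(\lfloor\theta_i\rfloor-\lfloor\theta_{i-1}\rfloor).$$
For $(q,\nu)=(1,0)$ this is just a coding word. In general it is a coding word padded with zeros.

The word $W_h(\theta)$ is $1$-periodic in $\theta$. If no $\theta_i$ is an integer, its reversal is $W_h(-\theta)$. As $\theta$ varies, the word can change only when an interior point $\theta_1,\dots,\theta_{h-1}$ meets $\frac14+\frac12\mathbb Z$, or when $\theta_0$ or $\theta_h$ meets $\mathbb Z$. Indeed, when an interior $\theta_i$ crosses an integer, $\chi(\theta_i)=0$ and $n_i+n_{i+1}$ is unchanged.

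For $y\in\frac12\mathbb Z$ put $P_k(y)=W_{h_k}(y)$. Its interior points have the form $y+m\sqrt2/4$ with $|m|<h_k$. So they are at distance at least $\sigma^{k-1}/4$ from $\frac14+\frac12\mathbb Z$. By (10), its two end points are at distance at least $(1-\sigma^k)/4$ from $\mathbb Z$. Hence
$$W_{h_k}(y+\delta)=P_k(y)\qquad\text{for }|\delta|<\tfrac14\min(\sigma^{k-1},1-\sigma^k).\tag{11}$$
Taking small $\delta$ of both signs shows that $P_k(y)$ is a palindrome.

Let $k\ge2$. Cut $P_{k+1}(y)$ at the letters with indices $h_k$ and $h_k+h_{k-1}$. The middle piece is $P_{k-1}(y)$, and the outer pieces are $W_{h_k}(y\mp s_k\gamma/2)$. Since $\sqrt2\sigma^k<\min(\sigma^{k-1},1-\sigma^k)$, formulas (10) and (11) give
$$P_{k+1}(y)=P_k(y+\tfrac k2)\;\iota\;P_{k-1}(y)\;\iota\;P_k(y+\tfrac k2),\qquad \iota=\chi(y+h_{k-1}\gamma/2).\tag{12}$$
By (10), $\chi(h_k\gamma/2)=1,1,0,0$ for $k\equiv1,2,3,4\pmod4$. Adding $1/2$ to the argument flips this letter.

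It follows from (12) that the palindromes
$$a_j=P_{2j+2}(0),\quad b_j=P_{2j+1}(\tfrac12),\quad c_j=P_{2j+2}(\tfrac12),\quad d_j=P_{2j+1}(0)\tag{13}$$
satisfy the recursion (6) with $\varepsilon_j=j\bmod2$. Substituting in (6) shows that the quadruples
$$(\tilde a_j,\tilde b_j,\tilde c_j,\tilde d_j)=(b_{j+1},c_j,d_{j+1},a_j)\tag{14}$$
also satisfy it, with the same $\varepsilon_j$. It remains to check that the initial quadruples are frames with good intervals.

### 5.2. Part (a)

The "only if" direction is Theorem B. For the converse, multiplication by $(-1)^n$ conjugates $H_{\lambda,\omega}$ to $-H_{-\lambda,\omega}$, and $H_{\lambda,1-\omega}=\lambda+H_{-\lambda,\omega}$. For $\beta=1/4$ we have $\omega_{x+1/2}=1-\omega_x$. So it suffices to treat $\omega_{1/2}$ and $\omega_{\alpha/2}$ with $\lambda\ge20$. Take $(q,\nu)=(1,0)$.

**The sequence $\omega_{1/2}$.** The quadruples (13) start from $(a,b,c,d)=(0,\varnothing,1,\varnothing)$. This is a frame with $g=\varnothing$ and $\varepsilon=0$. Its limit is $\chi(n\gamma)=\omega_{1/2}(n)$. Here
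$$r=z=1,\qquad K=E-\lambda,\qquad X=E(E-\lambda).$$
For $E<0$ we have $|K|\ge20$, and $X$ takes every positive value. So there is a good interval.

**The sequence $\omega_{\alpha/2}$.** The quadruples (14) start from $(1001,\,1,\,0110,\,0)$. This is a frame with $g=01$ and $\varepsilon=0$. Its limit is $\chi(\frac12+(n+\frac12)\gamma)=\omega_{\alpha/2}(n)$.

Let $0.9\le E\le1$ and $\mu=\lambda-E\ge19$. Then
$$B=-\mu,\quad D=E,\quad G=-E\mu-1,\quad A=G^2-B^2,\quad C=G^2-D^2\ge E^2\mu^2.$$
So $r=E+1/\mu\in[0.9,1.1]$, $|z|\le1/19$ and $|K|\ge E^2\mu>15$. Finally, $X=(1-r^2)\mu C/E$. This is negative at $E=1$. At $E=0.9$ we have $1-r^2\ge0.09$, so $X>5/2$. Hence there is a good interval.

Proposition 4 gives an eigenvalue in both cases. ∎

### 5.3. Part (b)

Take $\nu=1$. The quadruples (13) start from
$$a=0^{2q},\qquad b=0^{q-1},\qquad c=0^q\,1\,0^q,\qquad d=0^q.$$
This is a frame with $g=0^q$ and $\varepsilon=0$.

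In its limit $\omega$, the letter $\chi(p\gamma)$ is placed at the site $pq+\lfloor p\gamma\rfloor$ for each $p\in\mathbb Z$, and all other letters are $0$. Thus $\omega(n)=1$ exactly when $|n+\frac12-p(q+\gamma)|<\frac14$ for some $p$. With $\alpha=(q+\gamma)^{-1}$, this says $\|(n+\frac12)\alpha\|<\alpha/4$. So $\omega=\omega_{\alpha/2}$ for $\beta=\alpha/4$.

Write $E=2\cos\phi$ and $S_n=[0^{n-1}]=\sin n\phi/\sin\phi$. Then
$$A=S_{2q+1},\qquad B=S_q,\qquad D=G=S_{q+1},\qquad C=S_{2q+2}-\lambda S_{q+1}^2.$$
Let $\phi=t/(2q+1)$ with $\pi-1\le t\le\pi+1$. As $q\to\infty$, uniformly in $t$, both $\sin q\phi$ and $\sin(q+1)\phi$ tend to $\sin(t/2)\ge\cos\frac12$. Hence, uniformly in $t$,
$$B,\,D\to+\infty,\qquad r=z\to1,\qquad \frac AD\to2\cos\frac t2,\qquad -\frac K\lambda=r\Bigl(S_{q+1}-\frac{2\cos(q+1)\phi}\lambda\Bigr)\to+\infty.$$
The values of $\cos(t/2)$ at $t=\pi\pm1$ are nonzero and have opposite signs. So $X=KA/D$ tends to $+\infty$ at one endpoint and to $-\infty$ at the other. For large $q$ there is therefore a good interval, and Proposition 4 gives an eigenvalue. ∎
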